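\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,algorithm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\TInf}{\mathbf{I}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bw}{\bm{w}}
\newcommand{\Pay}{\textnormal{\textsc{Pay-Pivots}}}
\newcommand{\Full}{\textnormal{\textsc{Evaluate}}}

\title{Just Pay the Pivots:\\ A Short Proof for Unpriced Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

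\begin{document}
\maketitle

\begin{abstract}
Nadimpalli, Qiao, and Rubinfeld proved that every Boolean function can be
evaluated under \emph{unknown} query costs with a competitive ratio governed by
its total influence. We give a short, self-contained proof of their theorem
using a different strategy: guess the unseen bits at random, and pay one unit
toward each unseen variable that is pivotal for the guess. Counting these
payments in two ways bounds both the cost and the error. This replaces the
martingale analysis and the detour through a worst-case benchmark in the original
proof. It also improves the ratio, removing the $\log n$ factor and one factor of
$1/\eps$.
\end{abstract}

\section{Introduction}

Often the only way to learn how hard a question is, is to work on it until it
yields. Someone whose decision depends on many such questions has to divide their
effort without knowing which will yield first, and effort spent on a question that
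later becomes irrelevant is lost. How much more must they spend than someone who
knows every difficulty in advance?

\paragraph{Background: Priced and Unpriced Information.}
In the model of Charikar et al.~\cite{CFG}, an algorithm evaluates a known
function $f:\zo^n\to\zo$ by buying bits of a hidden input at posted prices. Blanc,
Lange, and Tan~\cite{BLT} gave a strategy for this ``offline'' setting that works
for every $f$, with a competitive ratio proportional to the total influence
$\TInf[f]$. Nadimpalli, Qiao, and Rubinfeld~\cite{NQR} studied the ``online''
setting, in which the prices are hidden too, and a bit appears once enough has
been invested in it. Their main theorem shows that a similar guarantee survives.

\paragraph{This Work: A Proof by Counting Payments.}
We reprove that theorem with a new investment rule, chosen so that its analysis is
little more than linearity of expectation. The rule never computes or estimates an
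influence. It only evaluates $f$ at random points and at their neighbors.

\subsection{Our Results}

Let $\opt$ be the least expected cost at which an algorithm that knows the prices
can compute $f$ with error $\eps$ on a uniform input. This is the strongest
benchmark in~\cite{NQR}, where it is written $\opt^{\mathrm{avg}}_\eps$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every $f:\zo^n\to\zo$ and $\eps\in(0,1/2]$, an efficient online algorithm
computes $f$ with error $O(\eps)$ at expected cost
\[
  \opt\cdot O\left(\frac{\TInf[f]}{\eps^2}\cdot\log\frac{\log\opt}{\eps}\right).
\]
\end{theorem}

Table~\ref{tab:results} compares this with the earlier bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Known in advance & Competitive ratio & Reference\\
\midrule
All prices & $O(\eps^{-2}\,\TInf[f])$ & \cite{BLT}\\
Only $\opt$ & $O(\eps^{-2}\,\TInf[f]\log n)$ & \cite{NQR}\\
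Nothing & $O(\eps^{-3}\,\TInf[f]\log n\cdot\Lambda)$ & \cite{NQR}\\
\midrule
Only $\opt$ & $O(\eps^{-1}\,\TInf[f])$ & Proposition~\ref{prop:budget}\\
Nothing & $O(\eps^{-2}\,\TInf[f]\cdot\Lambda)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Guarantees at error $O(\eps)$, where $\Lambda=\log((\log\opt)/\eps)$.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\paragraph{Influence-Based Strategies.}
The closest work is~\cite{NQR}, which contains the only earlier proof of the
theorem that we know of. We keep its outer loop, which doubles a budget and tests
each budget by simulation on self-generated inputs. Our contribution is the
strategy inside that loop and its analysis. Like~\cite{NQR}, we follow~\cite{BLT}
in comparing with the optimum through the inequality of O'Donnell, Saks, Schramm,
and Servedio (OSSS)~\cite{OSSS}; see also Jain and Zhang~\cite{JZ}. We include the
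standard hybrid proof of the form that we need.

\paragraph{Primal--Dual Algorithms.}
Paying toward several items at once, and using the fact that none receives more
than its price, is a classical idea from covering problems~\cite{BE}. In function
evaluation it underlies the Adaptive Dual Greedy algorithm of Deshpande,
Hellerstein, and Kletenik~\cite{DHK} and the linear programming approach of
Cicalese and Laber~\cite{CL}. The latter work also treats unknown costs, for exact
evaluation measured against the cheapest certificate. Our error bound is a
charging argument of this kind, with OSSS in the role of the covering constraint.

\subsection{Discussion}

The dependence on total influence cannot be made sublinear in general:
\cite{NQR} prove an $\Omega(\log n)$ lower bound at constant error for the Tribes
function, whose total influence is $\Theta(\log n)$. We have not tried to optimize
the constants, or the factor $\Lambda/\eps$ paid for not knowing $\opt$.

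\subsection{Organization}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:prelims} covers
the OSSS inequality and the model. Section~\ref{sec:main} proves the theorem.

\section{Technical Overview}\label{sec:overview}

\paragraph{The Earlier Argument.}
The strategy of~\cite{NQR} aims to keep the \emph{total} investment in each
variable proportional to its influence on the current restriction of $f$.
Influences rise and fall as bits appear, while investments cannot be withdrawn. The
cost therefore depends on the largest influence that each variable ever attains.
Bounding it takes a stopped martingale, Doob's inequality, and a tail integral, and
this is the source of the $\log n$. The error is bounded separately against a
worst-case benchmark, using an influence-to-cost lemma of~\cite{BLT}. A truncation
argument then passes to the average-case benchmark, losing a factor of $1/\eps$.

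\paragraph{Paying the Pivots.}
We let influence govern the \emph{rate} of investment instead. In each round we
complete the known bits to a random string $\bz$, regard $f(\bz)$ as our guess, and
pay one unit toward every unseen variable that is pivotal at $\bz$. The payments
can be counted in two ways.
\begin{itemize}
\item \emph{By round.} Over a uniform input, $\bz$ is itself uniform. So a round
makes at most $\TInf[f]$ payments in expectation.
\item \emph{By variable.} The payments to variables that the optimal algorithm
reads add up to at most its cost. By OSSS, a round whose guess errs with
probability $2\eps+\delta$ makes at least $2\delta$ such payments in expectation.
So in a long run, a randomly chosen round has an accurate guess.
\end{itemize}
These two counts replace all of the steps in the previous paragraph. It remains to
decide how long to run, which we do by doubling and testing.

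\section{Preliminaries}\label{sec:prelims}

Random strings are set in boldface, and $\log$ denotes $\log_2$.

\subsection{Boolean Functions}

Fix $f:\zo^n\to\zo$. Coordinate $i$ is \emph{pivotal} at $z$ if flipping $z_i$
changes $f(z)$, and $\Piv(z)$ is the set of such coordinates. For uniform $\bz$,
the \emph{influences} and the \emph{total influence} are
\[
  \Inf_i[f]=\Pr[i\in\Piv(\bz)],\qquad
  \TInf[f]=\sum_{i=1}^n\Inf_i[f]=\E\,|\Piv(\bz)|.
\]

\begin{lemma}[OSSS inequality on a subcube]\label{lem:osss}
Let $T$ be a possibly randomized decision tree, and let $Q(y)$ be the set of
coordinates it reads on input $y$. If $\by,\bz$ are independent and uniform on a
subcube whose set of free coordinates is $F$, then
\[
  \Pr[f(\by)\ne f(\bz)]\le 2\Pr[T(\by)\ne f(\by)]
  +\tfrac12\,\E\,|Q(\by)\cap\Piv(\bz)\cap F|.
\]
\end{lemma}

\begin{proof}
By averaging, assume that $T$ is deterministic; assume also that it reads no
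coordinate twice. Run $T$ on $\by$ and keep a separate string $\bw$, initially
equal to $\by$. Whenever $T$ reads some $i\in F$, overwrite $\bw_i$ with a fresh
random bit. Conditioned on reaching any node of $T$, the string $\bw$ is uniform on
the subcube, because every free coordinate read so far has been overwritten. So at
a node that reads $i\in F$, the overwrite changes $f(\bw)$ with probability
$\frac12\Pr[i\in\Piv(\bz)]$. Summing over nodes, the final $\bw$ satisfies
\[
  \Pr[f(\by)\ne f(\bw)]
  \le\tfrac12\sum_{i\in F}\Pr[i\in Q(\by)]\,\Pr[i\in\Piv(\bz)]
  =\tfrac12\,\E\,|Q(\by)\cap\Piv(\bz)\cap F|.
\]
The final $\bw$, like $\bz$, is uniform on the subcube and independent of $T(\by)$.
With $\eta=\Pr[T(\by)\ne f(\by)]$, we conclude that
\begin{align*}
  \Pr[f(\by)\ne f(\bz)]&\le\eta+\Pr[T(\by)\ne f(\bz)]\\
  &=\eta+\Pr[T(\by)\ne f(\bw)]\le2\eta+\Pr[f(\by)\ne f(\bw)].\qedhere
\end{align*}
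\end{proof}

\subsection{Problem Setup}

\begin{definition}[Online priced query model~\cite{NQR}]
The function $f$ and a unit $\beta>0$ are known. The input $x\in\zo^n$ and the
prices $c\in\mathbb{R}^n_{\ge0}$ are hidden. Starting from $\theta=0^n$, an
algorithm repeatedly adds $\beta$ to an investment $\theta_i$ of its choice, and it
learns $x_i$ as soon as $\theta_i\ge c_i$. Its \emph{cost} is the final value of
$\sum_i\theta_i$.
\end{definition}

The prices are fixed throughout. Error and expected cost are taken over a uniform
input and the algorithm's coins. We write $\opt$ for the infimum of the expected
cost over all algorithms with error at most $\eps$, including offline ones, which
know $c$ and buy $x_i$ for exactly $c_i$. Since $c$ is fixed, each such algorithm
is a randomized decision tree that pays at least $\sum_{i\in Q(x)}c_i$ on input
$x$.

\section{The Pay-Pivots Algorithm}\label{sec:main}

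\begin{theorem}\label{thm:main}
Let $f:\zo^n\to\zo$, $c\in\mathbb{R}^n_{\ge0}$, $\eps\in(0,1/2]$, and $\beta>0$.
Put
\[
  K=\max\{\opt,1\},\qquad L=\frac{K}{\eps^2}\log\frac{\log(2K)}{\eps}.
\]
The online algorithm \Full{} (Algorithm~\ref{alg:full}), which knows neither $c$
nor $\opt$, has error at most $23\eps$ and expected cost at most
\[
  \beta n+O\bigl(L\cdot\TInf[f]\bigr).
\]
It needs only black-box access to $f$. In expectation it runs for
$O((1+1/\beta)L)$ rounds, each using at most $n+1$ evaluations of $f$.
\end{theorem}

\begin{remark}
The main theorem of~\cite[Section~4]{NQR} asserts error $O(\eps)$ and, when
$\opt=\Omega(1)$, expected cost at most
\[
  \beta n+\opt\cdot O\left(\frac1{\eps^3}\log\frac{\log\opt}{\eps}\right)
  \cdot\sum_{i=1}^n\Inf_i[f]\left(1+\ln\frac1{\Inf_i[f]}\right),
\]
with $\log\opt$ read as at least $1$. Theorem~\ref{thm:main} implies this, since
then $K=O(\opt)$, and the sum is at least $\TInf[f]$.
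\end{remark}

\subsection{Warmup: A Given Budget}

Algorithm~\ref{alg:pay} keeps a \emph{balance} $a_i$ for each coordinate. Call $i$
\emph{open} if $a_i\ge c_i$, and \emph{closed} otherwise. We call the increments in
Step~2(c) \emph{payments}. When run on the hidden input with $a=\theta$, it is an
online algorithm whose cost is $\beta n$ plus its payments.

\begin{algorithm}[H]
\caption{$\Pay(y,B)$}\label{alg:pay}
\smallskip
\textbf{Input:} Access to the open coordinates of $y\in\zo^n$; a budget $B>0$\\
\textbf{Output:} A guess for $f(y)$
\begin{enumerate}
\item Set $a_i\gets\beta$ for all $i$. Let $t=\lfloor B/\beta\rfloor+1$, and draw
$s$ uniformly from $\{1,\dots,t\}$.
\item For rounds $r=1,\dots,t$:
\begin{enumerate}
\item Draw $\bz^r$ uniformly among the strings that agree with $y$ on the open
coordinates.
\item If $r=s$, output $f(\bz^r)$ and halt.
\item For each closed $i\in\Piv(\bz^r)$, set $a_i\gets a_i+\beta$.
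\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:budget}
For uniform $\by$, the payments of $\Pay(\by,B)$ total at most $B\cdot\TInf[f]$ in
expectation, and its error is at most $2\eps+\opt/(2B)$.
\end{proposition}

\begin{proof}
For the analysis, let all $t$ rounds run to completion; $s$ is independent of this
run. Let $P_r$ be the set of coordinates paid in round $r$. Condition on the history
at the start of that round, namely $\bz^1,\dots,\bz^{r-1}$ and the open bits of
$\by$. The algorithm has not looked at any closed bit, so $\by$ is uniform on the
subcube given by the open bits. By construction, $\bz^r$ is an independent uniform
point of the same subcube.

\emph{Counting by round.} In particular, $\bz^r$ has the same unconditional
distribution as $\by$. Thus $\E|P_r|\le\E|\Piv(\bz^r)|=\TInf[f]$. The algorithm
pays in at most $t-1\le B/\beta$ rounds, and each payment is $\beta$. This gives
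the first claim.

\emph{Counting by variable.} The $k$-th payment to coordinate $i$ is made only if
its balance $k\beta$ is less than $c_i$. So $i$ belongs to at most $c_i/\beta$ of
the sets $P_r$. Now let $T$ be any decision tree with error at most $\eps$, using
independent coins if it is randomized. Apply Lemma~\ref{lem:osss} on the subcube
above, and average over the history:
\[
  \Pr[f(\by)\ne f(\bz^r)]\le2\eps+\tfrac12\,\E\,|Q(\by)\cap P_r|.
\]
Averaging over $r$, and using $\beta t\ge B$, gives
\[
  \Pr[f(\by)\ne f(\bz^s)]
  \le2\eps+\frac1{2t}\,\E\sum_{r=1}^t|Q(\by)\cap P_r|
  \le2\eps+\frac1{2B}\,\E\sum_{i\in Q(\by)}c_i.
\]
Taking the infimum over $T$ proves the second claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:budget}, a budget of $\opt/\eps$ is enough. As
in~\cite{NQR}, we find a suitable budget through trials on inputs that we draw
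ourselves.

\begin{algorithm}[H]
\caption{$\Full(f,\eps)$}\label{alg:full}
\smallskip
\textbf{Input:} Black-box access to $f$; an error parameter $\eps\in(0,1/2]$\\
\textbf{Output:} A guess for $f(x)$, where $x$ is the hidden input

\medskip
For phases $j=1,2,\dots$:
\begin{enumerate}
\item Set $B_j=2^j/\eps$ and $m_j=\lceil\eps^{-1}\ln(j/\eps)\rceil$.
\item Run $\Pay(\by,B_j)$ on $m_j$ fresh uniform strings $\by$. Let $N_j$ count
the runs whose output differs from $f(\by)$.
\item If $N_j\le12\eps m_j$, output $\Pay(x,B_j)$ and halt.
\end{enumerate}
\end{algorithm}

\paragraph{Implementation.}
Each call has its own balances. Whenever a balance $a_i$ exceeds $\theta_i$, we
invest one unit in $x_i$, and we record the level at which $x_i$ appears. This
record tells us whether $a_i\ge c_i$, which is all that a call needs to know about
$c$. Open bits are always available: either we drew the input ourselves, or it is
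$x$ and $\theta_i\ge a_i\ge c_i$. Since $\theta_i$ is the largest balance that $i$
has ever had, the total cost is at most $\beta n$ plus the payments of all calls.

The trials never use the bits of the hidden input, so they are independent of it.
Thus Proposition~\ref{prop:budget} applies to every call, conditioned on that call
being made. Let $p_j$ be the error of \Pay{} with budget $B_j$. Given that phase
$j$ is reached, $N_j$ is binomial with parameters $m_j$ and $p_j$.

\paragraph{Cost.}
Let $k\ge1$ be the least integer with $2^k\ge K$, so that $2^k\le2K$. For $j\ge k$,
Proposition~\ref{prop:budget} gives $p_j\le3\eps$, so by Markov's inequality phase
$j$ fails its test with probability at most $1/4$. Hence phase $j$ is reached with
probability at most $\min\{1,4^{k-j}\}$, and the algorithm halts almost surely. The
expected sum of the budgets of all calls is at most
\[
  \sum_{j\ge1}\min\{1,4^{k-j}\}\,(m_j+1)B_j
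  =O\left(\frac{2^k}{\eps^2}\right)\sum_{j\ge1}2^{-|j-k|}\log\frac j\eps
  =O\left(\frac{2^k}{\eps^2}\log\frac k\eps\right)=O(L),
\]
where we used $\log(j/\eps)\le\log(k/\eps)+|j-k|$. A call with budget $B\ge1$ pays
at most $B\cdot\TInf[f]$ in expectation and lasts at most $(1+1/\beta)B$ rounds.
The bounds on the cost and on the number of rounds follow.

\paragraph{Error.}
If $p_j>22\eps$, then Markov's inequality applied to $2^{-N_j}$ shows that phase
$j$ passes its test with probability at most
\[
  2^{12\eps m_j}\,\E\bigl[2^{-N_j}\bigr]
  =2^{12\eps m_j}(1-p_j/2)^{m_j}
  \le e^{9\eps m_j-11\eps m_j}\le(\eps/j)^2.
\]
So the algorithm halts in such a phase with probability at most
$\sum_j(\eps/j)^2\le2\eps^2\le\eps$. If it halts in any other phase, its last call
errs with probability at most $22\eps$. The total error is at most $23\eps$.
\qed

\end{document}
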